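\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\K}{\mathbb{K}}
\newcommand{\bx}{\boldsymbol{x}}\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mb}{\overline{\mathcal M}}\newcommand{\eps}{\varepsilon}
\newcommand{\Vc}{V_{\Delta,g}(A_2)}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mt}{mult}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Counting unicuspidal curves on toric surfaces\\ by the slope formula}
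\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Ganor--Shustin correspondence theorem for curves with one cusp, of any degree and genus, on a toric surface. The cuspidal curves are zeros of a resultant on the one-parameter family of curves through the given points. Mikhalkin's theorem on nodal curves supplies the slopes needed to count these zeros. The proof uses neither tropical modifications nor patchworking of cuspidal curves, and it gives all weights in closed form.
\end{abstract}

\section*{Introduction}

Mikhalkin's correspondence theorem \cite{M} expresses the number of nodal curves of given degree and genus on a toric surface as a weighted number of trivalent tropical curves. Ganor and Shustin \cite{GS} proved an analogue for curves that have one cusp in addition to nodes. The cusp appears on the tropical curve as a fragment of one of five types. For each type they find the limit algebraic curves, often after a tropical modification, count them, and glue them by a patchworking theorem. The \emph{goal} of this note is to deduce the cuspidal theorem from the nodal one without these steps.

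Let $\Delta$ be a nondegenerate convex lattice polygon and $(X,\cL_\Delta)$ the associated polarized toric surface. Fix $0\le g<|\Int(\Delta)\cap\Z^2|$ and put
$$b=|\partial\Delta\cap\Z^2|=-c_1(\cL_\Delta)K_X,\qquad n=b+g-2 .$$
As in \cite[Section 2.1]{GS}, let $\Vc\subset|\cL_\Delta|$ consist of the irreducible curves of genus $g$ that have exactly one singular branch, this branch being of multiplicity two.

\begin{theorem}[{\cite[Theorem 0.1]{GS}}]\label{main}
The family $\Vc$ has pure dimension $n$. For $b\ge5$, the singularities of its generic members are nodes and one ordinary cusp.
\begin{enumerate}
\item[(i)] For a generic configuration $\bx$ of $n$ points in $\R^2$, the set $\mathcal T(\bx)$ of cuspidal tropical curves of degree $\Delta$, genus $g$ and nonzero multiplicity that pass through $\bx$ is finite, and
$$\deg\Vc=\sum_{\Gamma\in\mathcal T(\bx)}\mt_c(\Gamma).$$
Each $\Gamma$ is trivalent outside one cuspidal fragment, and $\mt_c(\Gamma)$ is the weight of this fragment times the Mikhalkin multiplicities of the remaining vertices.
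\item[(ii)] If $\Delta$ is $h$-transverse, then $\bx$ can be chosen so that the only fragments that occur are rational four-valent vertices, rational flat trivalent vertices and elliptic edges. Their weights are given by closed formulas.
\end{enumerate}
\end{theorem}

The fragments and their weights are listed in Definition \ref{def}. We prove the theorem in its detailed form, in which $\mt_c(\Gamma)$ is the number of algebraic curves tropicalizing to $\Gamma$ (Theorem \ref{corr}).

Two conventions should be stated. First, a flat vertex can slide without changing the image of a tropical curve, and we count tropical curves up to such sliding. This puts the fragments called D and E in \cite{GS}, when located at the same vertex, into one class. We find the weight of this class in closed form, but we do not divide it between the two types, as the appendix of \cite{GS} does with partly implicit weights. Second, the proofs in \cite{GS} assume $b\ge5$. We allow every $b$, but for $b=3$ a curve whose singular branch is not an ordinary cusp must be counted with the multiplicity given in Lemma \ref{family}. We do not revisit the two applications in \cite{GS}, to lattice paths and to real curves.

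The idea of the proof is as follows. The curves of genus $g$ through $n$ points form a one-parameter family $B$. A cusp is a common zero of the forms $dx/x$ and $dy/y$, so the cuspidal curves are zeros of a resultant on $B$. Over a non-Archimedean field, the number of zeros in a region of $B$ is determined by slopes at the boundary of the region. The slopes come from Mikhalkin's theorem, applied to curves of genus $g$ through $n+1$ points and to curves of genus $g-1$ through $n$ points. Besides that theorem we use standard deformation theory, stable reduction, the boundary expression for $\kappa_1$ in genus at most one, and the irreducibility of the modular curves $X_1(d)$. No result of \cite{GS} is used.

Several ingredients have been used before. The class of the cuspidal divisor on a Severi variety was found by Diaz and Harris \cite{DH}; see \cite{F} for its enumerative use in the plane. Lemma \ref{family} is a logarithmic form of their relation. The skeleton of $B$ was studied by Christ, He and Tyomkin in their work on the Severi problem \cite{CHT1,CHT2}, where modular curves appear as well. Strings and the splittings of a four-valent vertex come from \cite{GM}, and moments from \cite{M2}. The symmetry in Lemma \ref{involution} is a case of Speyer's well-spacedness \cite{Sp}. Related local computations in genus one occur in \cite{LR,CK}, and \cite{CDM} contains a recent application of the cuspidal theorem. What is added here is the localization of the Diaz--Harris relation on the skeleton and its evaluation by the nodal count.

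Section \ref{s1} describes the tropical curves through $n$ generic points. Section \ref{s2} proves the correspondence, and Section \ref{s3} treats $h$-transverse polygons.

\section{Tropical curves through generic points}\label{s1}

\subsection{Notation}\label{notation}

{\bf(1)} We work over the completion $\K$ of the field of complex Puiseux series in $t$. Its valuation is $\ord$, and $\val=-\ord$. The torus of $X$ has coordinates $x,y$ and complement $\partial X$. As in \cite{GS}, curves in $X$ are assumed to avoid the fixed points of the torus. For a member of $|\cL_\Delta|$ this means that its Newton polygon is $\Delta$.

\smallskip
{\bf(2)} A \emph{tropical curve} is a connected metric graph $\Gamma$ with unbounded edges (\emph{ends}), a genus $g(V)\ge0$ at each vertex, and a map $h:\Gamma\to\R^2$ with constant integral derivative along each edge. The outgoing derivatives at a vertex are its \emph{directing vectors}, and their sum must be zero. We require $2g(V)-2+v(V)>0$, where $v(V)$ is the valency. The genus of $\Gamma$ is $b_1(\Gamma)+\sum g(V)$. The \emph{weight} of an edge is the lattice length of its directing vector; edges of weight zero are \emph{contracted}. The curve has \emph{degree} $\Delta$ if its ends are directed by the $b$ primitive outer normals to the primitive segments of $\partial\Delta$.

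A vertex is \emph{flat} if its directing vectors are collinear. It is \emph{ordinary} if it is rational, trivalent and not flat. An ordinary vertex $V$ has Mikhalkin multiplicity $\mu(V)=|a_1\wedge a_2|$, where $a_1,a_2$ are two of its directing vectors. If its edges $E$ have weights $m_E$, then by Pick's formula the dual triangle has
$$I(V)=\tfrac12\Big(\mu(V)+2-\sum_{E\ni V}m_E\Big)$$
interior lattice points. A curve is \emph{simple} if all its vertices are ordinary, and then we put $M(\Gamma)=\prod\mu(V)$.

\smallskip
{\bf(3)} Let $\Gamma_c$ be obtained from $\Gamma$ by collapsing each connected union of contracted edges to a vertex, which inherits its genus. Next, glue segments that leave a point of $\Gamma_c$ in the same direction, adding their directing vectors, until $h$ becomes an immersion. Forget the genera of the vertices and erase the bivalent vertices. We call the result $T$ the \emph{fold} of $\Gamma$; it is the graph of the reduced curve of \cite{GS}. It has no flat vertices, and neither $b_1$ nor the number of ends has increased.

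A \emph{flow} on a graph assigns a real number to each oriented edge, changes sign with the orientation, and sums to zero at each vertex. On a graph with $e$ ends, the flows form a space of dimension $b_1+e-1$. The \emph{moment} of an edge with directing vector $a$ is $h(p)\wedge a$, where $p$ is any point of the edge. The moments form a flow. They determine a curve without flat vertices within its combinatorial type. On a simple curve, every nearby flow is again the moment flow of a curve.

\smallskip
{\bf(4)} A configuration $\bx$ is \emph{generic} if it avoids a suitable finite set of rational affine hyperplanes in $(\R^2)^{|\bx|}$. The combinatorial types of curves through $\bx$ are constant in each chamber, so we may take $\bx$ rational. We lift each point $(r,s)\in\bx$ to $(\alpha t^{-r},\alpha' t^{-s})$, with all the coefficients $\alpha,\alpha'\in\C$ algebraically independent over $\Q$. The lifted configuration is denoted by $\bw$.

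\subsection{Curves that are not simple}\label{nonsimple}

\begin{lemma}\label{classification}
Let $\Gamma$ be a non-simple tropical curve of degree $\Delta$ and genus $g$ through a generic configuration $\bx$ of $n$ points. Then its fold $T$ belongs to a finite set, and $h$ is injective on $T$ except for transversal crossings of two edges. Each point of $\bx$ has one preimage in $T$, interior to an edge, which we call \emph{marked}. One of the following holds.
\begin{enumerate}
\item[(I)] The curve $\Gamma$ has one rational non-flat four-valent vertex, the other vertices being ordinary, or it arises from such a curve by splitting that vertex in two.
\item[(II)] The fold $T$ is simple of degree $\Delta$ and genus $g-1$. Either $\Gamma_c\to T$ is bijective and $\Gamma_c$ has one vertex of genus one, or $\Gamma$ arises from $T$ by doubling an open interval of an edge into a \emph{flat cycle}.
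\end{enumerate}
If $T$ is trivalent, no nonzero flow vanishes on all marked edges. Otherwise $T$ has one four-valent vertex $V$, and such flows are the multiples of the unit flow along a \emph{string}, that is, a cycle or a path joining two ends. The string passes through $V$, and the two edges at $V$ that are off the string are not parallel.
\end{lemma}

\begin{proof}
\emph{Step 1: the fold.} Let $\cF$ be the space of flows on $T$, so that $\dim\cF\le n+1$. Since $h(T)$ is dual to a lattice subdivision of $\Delta$, there are finitely many combinatorial types of maps $T\to h(T)$. The curves of the given type form a polyhedron $P\subset\cF$, and the configurations lying on them depend on at most $\dim P+n$ parameters. Hence $\dim P\ge n$. In case of equality, $\bx$ avoids the vertices of the graph $h(T)$, and the moments of the edges through $\bx$ are coordinates on $P$.

For $p\in h(T)$, consider the germs of edges issuing from the points of $h^{-1}(p)$, with directing vectors $a_i$. Let $\cF_p$ be the space of flows on these germs. Let $\cA_p=\{(\xi\wedge a_i)_i:\xi\in\R^2\}$, and let $c(p)$ be its codimension in $\cF_p$. The elements of $P$ restrict into $\cA_p$. We have $c(p)=0$ exactly when $h^{-1}(p)$ is a point of an edge, a trivalent vertex, or two points of transversal edges.

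If $Q\subset\R^2$ is finite, a bounded component of $T\setminus h^{-1}(Q)$ is mapped into the convex hull of $Q$: balancing would fail at any other extreme point of its image. In particular, all components of $T\setminus h^{-1}(p)$ are unbounded. Joining the germs to ends, we see that $\cF\to\cF_p$ is onto. Therefore
$$c(p)\le\dim\cF-n\le1 .$$
If $\dim\cF=n$, then $c\equiv0$ and $T$ is trivalent.

Suppose that $T$ has a vertex $V$ of valency at least four, and put $p=h(V)$. Then $\dim\cF=n+1$, $\dim P=n$, $V$ is four-valent, and $h^{-1}(p)=\{V\}$. For $q\ne p$, the set $T\setminus h^{-1}\{p,q\}$ has at most one bounded component, a segment issuing from $V$. Any value on this segment is matched by an element of $\cA_p$. Thus every element of $\cF_q$ extends to a flow that restricts into $\cA_p$. As $P$ is open in the hyperplane of such flows, $c(q)=0$.

In this last case the flows vanishing on the marked edges form a line complementary to that hyperplane. They are the flows of a subgraph, so the line is spanned by a string. Its restriction is not in $\cA_p$, so the string passes through $V$. The two other edges at $V$ are not parallel, since otherwise a vector $\xi$ parallel to them would give this restriction.

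\emph{Step 2: $b_1(T)=g$.} Gluing flat points along a common direction gives a flat point. So every vertex of $T$ is the image of a non-flat vertex of $\Gamma_c$. The positive integers $2g(V)-2+v(V)$, for $V\in\Gamma_c$, add up to $2g-2+b$. If $T$ were trivalent with $b$ ends, it would have $2g-2+b$ vertices, and $\Gamma$ would be simple. Hence $T$ has either a four-valent vertex or $b-1$ ends, and in both cases it has $2g-3+b$ vertices. So $\Gamma_c$ has just one non-ordinary vertex, which is rational and either non-flat four-valent or flat trivalent. The heaviest edge at a flat trivalent vertex is bounded, and sliding the vertex to its other endpoint creates a four-valent vertex. This is case (I).

\emph{Step 3: $b_1(T)=g-1$.} Now $T$ is simple of degree $\Delta$. Let $O_k\subset T$ be the set of points with at least $k$ preimages in $\Gamma_c$. By balancing, each preimage of a point has edges over all the germs at that point, so $O_k$ is open. Write $\chi$ for the number of vertices minus the number of open edges. Then
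$$-\sum_{k\ge2}\chi(O_k)=\chi(T)-\chi(\Gamma_c)=b_1(\Gamma_c)-b_1(T)\le1 .$$
A connected open subset of $T$ with $v$ vertices and $r\ge1$ loose ends has $-\chi=(v+r)/2$. This equals $1$ for an interval and is larger otherwise, because $T$ has no loop edges. This is case (II).

In both cases $\dim P=n$, so Step 1 gives the remaining assertions.
\end{proof}

We group the curves of case (I) into families. A non-flat four-valent vertex has three splittings. The splitting $\{a_1,a_2\,|\,a_3,a_4\}$ is simple unless $a_1\parallel a_2$ or $a_3\parallel a_4$. No three of the vectors are parallel, so at most one splitting is not simple. In that splitting the new edge can be lengthened without changing the image: either it is contracted, or a flat vertex slides along its line. This goes on forever, or until the flat vertex meets another vertex. Thus \emph{the curves of case (I) form finitely many families, each of which is a point, a closed segment or a closed ray}.

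In case (II), the \emph{core} of $\Gamma$ is the flat cycle, or the preimage of the vertex of genus one of $\Gamma_c$. All vertices outside the core are ordinary.

\subsection{Tropical limits}

Let $f:C\to X$ be the normalization of an irreducible curve in $|\cL_\Delta|$, with $f^*\partial X$ reduced. Its \emph{tropical limit} $\Gamma$ is the metrized dual graph of the stable reduction of $(C,f^*\partial X)$, with $h=(\val x,\val y)$. It has degree $\Delta$ and the same genus as $C$. The Berkovich curve $C^{\rm an}$, punctured at $f^*\partial X$, retracts onto $\Gamma$ \cite{BPR}.

We use the nodal correspondence theorem in the following form; see \cite[Theorem 1]{M} and, over Puiseux series, \cite[Section 3]{Sh} or \cite[Section 2.5]{IMS}.

\begin{theorem}\label{nodal}
Let $\bx$ be a generic configuration of $b+\gamma-1$ points. The irreducible curves of genus $\gamma$ in $|\cL_\Delta|$ through $\bw$ are nodal and have simple tropical limits. A simple curve $T$ of degree $\Delta$ and genus $\gamma$ through $\bx$ is embedded except for transversal crossings, and it is the limit of exactly $M(T)$ of these curves. Each of them has $I(V)$ nodes over every vertex $V$ of $T$.
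\end{theorem}

\begin{lemma}\label{involution}
Let the limit $\Gamma$ of $f:C\to X$ be simple or as in case (II). Let $E$ be an edge of its fold whose endpoints are not covered by a core, and let $U\subset C^{\rm an}$ be the preimage of the interior of $E$.
\begin{enumerate}
\item[(i)] If $E$ is an end, then $U$ is a punctured disc.
\item[(ii)] If $E$ is bounded, then $U$ has an involution that exchanges its two ends and fixes every point where $df=0$.
\item[(iii)] Let $\Gamma$ be simple and let $E$ be bounded, of weight $m$. Then the annulus $U$ has a coordinate $u$ with the following property. As $(p,p')$ runs over the ordered pairs of distinct points with $f(p)=f(p')$, the ratio $u(p)/u(p')$ runs twice over the $m$-th roots of unity other than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose torus coordinates so that $|y|=1$ on $U$. On the component corresponding to an endpoint of $E$, the reduction of $y$ has a single zero and a single pole, located at the two other edges. So it is unramified at the node given by $E$. Let $c\in\K$ lift its value at one such node. By the maximum principle, $y$ maps $U$ (with the puncture filled in, if $E$ is an end) into the disc $|y-c|<1$. This map is proper, and it has degree one near each endpoint of $E$. Hence it is an isomorphism in (i) and a double cover in (ii). Its deck transformation $\iota$ is the required involution.

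In (iii), write $x=u^m$. The pairs in question are the pairs $(p,\iota p)$ for which $u(p)/u(\iota p)$ is an $m$-th root of unity other than $1$. The function $u/(u\circ\iota)$ is the square of a coordinate on $U$, and $\iota$ inverts it. So it takes each value of modulus one exactly twice.
\end{proof}

In particular, a core lying over the interior of an edge is symmetric about the midpoint of that edge, and the edge is bounded.

\section{The cuspidal correspondence}\label{s2}

\subsection{The algebraic curves to be counted}

\begin{lemma}\label{dimension}
(i) Let $W$ be an irreducible family of irreducible curves in $X$, of any class. Let the normalization $f:C\to X$ of its generic member have genus $\gamma$ and ramification divisor $Z$, and let $D=f^*\partial X$ have degree $b'$ and be supported at $e$ points. Then
$$\dim W\le\gamma+e-1,\qquad \dim W\le\gamma+b'-1-\min(\deg Z,\,b'-1).$$

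(ii) The family $\Vc$ has pure dimension $n$, and $D$ is reduced for its generic members. For $b\ge4$ their singular branch is an ordinary cusp. For $b\ge5$ their singular points are this cusp and nodes.
\end{lemma}

\begin{proof}
The tangent space to $W$ at its generic point embeds in $H^0(\mathcal N)$, where $\mathcal N=\omega_C(D-Z)$ is the normal sheaf of $f$ modulo torsion \cite[Section 2]{CH}. A deformation $(\dot x,\dot y)$ goes to the form $\frac{\dot x}{x}\frac{dy}{y}-\frac{\dot y}{y}\frac{dx}{x}$. The points of $D$ keep their multiplicities, so this form has only simple poles. Riemann--Roch gives (i).

For a member of $\Vc$ we have $Z=z$, a single point, and $\deg\mathcal N=2g-3+b$. Thus $H^1(\mathcal N)=0$, and the space of maps is smooth of dimension $n+1$. The vanishing of $df$ at some point is at most one condition. With (i), this shows that every component has dimension $n$ and that its generic tangent space is all of $H^0(\mathcal N)$. This space surjects onto $H^0(\mathcal N|_A)$ for every effective divisor $A$ of degree at most $b-2$.

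Take a singular point of the generic member, and let $A$ be the sum of its branches, counted with their multiplicities. The restriction of a tangent vector to $A$ depends linearly on the velocity $v\in\K^2$ of the singular point. On a smooth branch it is $v\wedge f'$. On $2z$ it is $(v\wedge f'',\frac12v\wedge f''')$. For $b\ge4$, surjectivity on $2z$ gives $f''\wedge f'''\ne0$, so the cusp is ordinary. It also shows that $v$ is arbitrary, so $f(z)\notin\partial X$. For $b\ge5$, surjectivity excludes $\deg A\ge3$ and tangent pairs of branches.

A multiple point of $D$ other than $z$ would be a base point of $\mathcal N$, because the forms have simple poles. For $b=3$, all sides of $\Delta$ have length one, so $D$ is reduced in any case.
\end{proof}

\subsection{Cuspidal tropical curves and their weights}

\begin{definition}\label{def}
A tropical curve of degree $\Delta$ and genus $g$ through $\bx$, without contracted edges, is \emph{cuspidal} if its non-ordinary vertices form one of the following \emph{fragments}:
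\begin{enumerate}
\item[(A)] a rational four-valent vertex with pairwise non-parallel edges;
\item[(B)] a rational flat trivalent vertex incident to at most one end;
\item[(C)] a bivalent vertex of genus one between two bounded edges (an \emph{elliptic edge});
\item[(D)] a rational non-flat four-valent vertex, joined by two edges to a rational flat trivalent vertex;
\item[(E)] a non-flat trivalent vertex of genus one.
\end{enumerate}
We identify curves that differ by sliding the flat vertex. In type D we include the limit of type E in which the cycle has shrunk to a point. We put
$$\mt_c(\Gamma)=\mu_c\prod_{V\ \text{ordinary}}\mu(V),$$
with the following weights $\mu_c$.

\emph{Type A.} Here $\mu_c=|a_1\wedge a_2|$, where $a_1,a_2$ direct the two edges off the string.

\emph{Type B.} Let the edges have weights $m'$, $m''$ and $m=m'+m''$, where the edge of weight $m'$ has a shorter image than that of weight $m''$. The fold has a four-valent vertex with opposite edges of weights $m$ and $m''$. If one of these is off the string, let $m_0$ be its weight; otherwise let $m_0=m'$. Then
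$$\mu_c=m_0\Big(\frac1m+\frac1{m'}\Big).$$

\emph{Type C.} For an edge of weight $m$, we put $\mu_c=(m-1)(m-2)/3$.

\emph{Types D and E.} Let $V$ be the corresponding vertex of the fold, and $\mu=\mu(V)$. Then
\begin{equation}\label{weightE}
\mu_c=\mu\left(\frac18\Big(\mu^2+2-\sum_{E\ni V}m_E^2\Big)-I(V)+\sum_{E\ni V}\frac{(\mu-m_E)(m_E^2-1)}{12\,m_E}\right).
\end{equation}
\end{definition}

By Lemma \ref{classification}, there are finitely many cuspidal tropical curves through $\bx$. Types A and B correspond to the points and the segments among the families of case (I). The other types correspond to the bounded edges and the vertices of the simple curves of genus $g-1$ through $\bx$.

\begin{theorem}\label{corr}
Let $\bx$ be a generic configuration of $n$ points. If $\Gamma$ is the tropical limit of a member of $\Vc$ through $\bw$, then $\Gamma_c$ is cuspidal. The number of members through $\bw$ that give a prescribed cuspidal tropical curve equals its multiplicity $\mt_c$.
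\end{theorem}

Together with Lemma \ref{dimension}, this proves Theorem \ref{main} except for part (ii). The proof takes up the rest of this section.

\subsection{The resultant on a one-parameter family}

Let $B^\circ$ parameterize the immersions $f:C\to X$ of smooth curves of genus $g$, birational onto members of $|\cL_\Delta|$ through $\bw$, with $f^*\partial X$ reduced. Such maps are unobstructed and $\bw$ is generic, so $B^\circ$ is a smooth curve. Let $B$ be its smooth completion. A point of $B$ is \emph{finite} if the limit curve still has Newton polygon $\Delta$.

We freely replace $B$ by a finite cover having the same degree over all components. \emph{All numbers of points, degrees and sums of slopes are then divided by the degree of the cover.} So we may assume that $B$ carries a family of stable curves, marked at the $b$ preimages of $\partial X$. Let $\delta$ be its divisor of singular fibers.

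On this family, $\sigma=(dx/x,dy/y)$ is a pair of sections of the logarithmic dualizing sheaf $\omega_{\log}$. Their Deligne pairing is a section $\Res$ of a line bundle of class $\kappa_1$ on the base \cite[Chapter XIII, \S5]{ACG}. It has the usual properties of a resultant. It commutes with base change, is multiplicative over the components of the fibers, and is invertible where $\sigma$ has no zero. Over a curve, if the zero scheme of $\sigma$ is finite, its direct image is the divisor of $\Res$.

\begin{lemma}\label{family}
At a finite point of $B\setminus B^\circ$, the limit stable map is one of the following:
\begin{enumerate}
\item[(a)] the normalization of a member of $\Vc$;
\item[(b)] the normalization of an irreducible nodal curve of genus $g-1$ at all nodes but one;
\item[(c)] an immersion of a curve with two components and one node;
\item[(d)] an immersion of a smooth curve with one simple tangency to $\partial X$.
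\end{enumerate}
Every map of type (a) or (b) through $\bw$ occurs once, and $\delta$ has multiplicity one at the points (b). On the finite part of $B$,
$$\operatorname{div}\Res=\delta+\sum(\text{points of type (a)}).$$
In the sum, a point has multiplicity one if its cusp is ordinary, in particular whenever $b\ge4$. Otherwise we define its multiplicity to be the order of $\Res$.
\end{lemma}

\begin{proof}
Let the image have $k$ distinct components, of genera $g_i$, with $e_i\ge2$ branches on $\partial X$. It contains $n$ generic points, so Lemma \ref{dimension}(i) gives
$$\Big(g-\sum g_i\Big)+\Big(b-\sum e_i\Big)+(k-1)\le1 .$$
The three terms are nonnegative. A multiple component would make the second one at least two, so the image is reduced. If the first term is $1$, the image is nodal by Theorem \ref{nodal}. The nearby curves smooth one node, and we get (b).

If the first term is $0$, the source has exactly $k$ components, all smooth. For $k=2$, the components are independent generic members of families of maximal dimension. They are immersed by Lemma \ref{dimension}(i), and transversal because these families are invariant under the torus. This is (c). For $k=1$, Lemma \ref{dimension} shows that a curve with a singular branch is a generic member of $\Vc$ and has $e_1=b$. This leaves (a), (d), or a point of $B^\circ$.

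A map of type (a) or (b) is unobstructed, and its deformation space has dimension $n+1$. In (a), the $n$ generic points impose independent conditions on the $n$-dimensional space $H^0(\mathcal N)$. So the maps through $\bw$ form a smooth germ, tangent to the torsion section of the normal sheaf. In a coordinate $u$ at the cusp, this section is $\dot f=f'/u$. The Jacobian of $f'$ with respect to $u$ and the parameter is then $\frac12f''\wedge f'''$, so $\Res$ has a simple zero at an ordinary cusp. In (b), the points impose independent conditions on the $n$-dimensional space of deformations that keep the node. So we get a smooth germ on which $\delta$ has multiplicity one.

It remains to compare $\Res$ with $\delta$. At a node $uv=\tau$ in (b) or (c), we have $\sigma=(uf_u-vf_v)\,du/u$ in logarithmic coordinates, with $f_u,f_v$ independent. Its zero scheme $\{u=v=0\}$ has length equal to the order of $\tau$. In (d), we can write $x=(y-y_1)(y-y_2)\cdot(\text{unit})$ in suitable torus coordinates. The stable marked curve has a node with parameter $\tau=y_2-y_1$ and a rational component with coordinate $u=(y-y_1)/\tau$. There
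$$\sigma=\Big(2u-1+O(\tau),\ \frac{\tau u(u-1)}{y}\Big)\frac{du}{u(u-1)},$$
and the zero scheme again has length equal to the order of $\tau$. The other zeros of $\sigma$ are the singular branches.
\end{proof}

\subsection{The skeleton of the family}

Let $F_\beta=\sum c_\omega(\beta)z^\omega$, with $z=(x,y)$, be the equation of the curve at $\beta\in B$, normalized by one vertex coefficient. Mark the points of $B\setminus B^\circ$ and the zeros and poles of the nonzero $c_\omega$. Choose a semistable model of the marked curve $B$ over which the family of stable curves extends. Its \emph{skeleton} $S$ has a vertex for each component $Y$ of the special fiber, a bounded edge for each node, and a \emph{leg} for each marked point. We call the bounded edges and the legs \emph{arcs}, to distinguish them from the edges of tropical curves.

Each $\beta\in S$ carries a tropical curve $\Gamma_\beta$ through $\bx$, which is the limit of the curves that retract to $\beta$. Along an arc the combinatorial type is constant, and the lengths and the positions of the vertices are affine functions. At an endpoint of the arc some edges may shrink to points. See \cite[Section 4]{CHT1} for this construction.

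By Lemma \ref{classification}, \emph{along each arc either the curves are simple or their image is constant}. The image is constant along the legs of finite points. It moves along the other legs, since a vertex coefficient of $F_\beta$ disappears in the limit.

For a function $\varphi$ that is affine on arcs, let $\partial\varphi(Y)$ be the sum of its outgoing slopes at $Y$. Let $s$ be a rational section of a line bundle $L$ on the model, with zeros and poles on $B$ only at marked points. After division by a constant, $s$ restricts to a nonzero rational section of $L|_Y$, whose orders are the outgoing slopes of $\ord s$. This is the \emph{slope formula} (cf.\ \cite[Theorem 5.15]{BPR}):
$$\partial(\ord s)(Y)=\deg L|_Y .$$
We apply it to the resultant, to the smoothing parameters of nodes, and to one more point condition.

\smallskip
{\bf(1)} Put $\rho=\ord\Res$. For a set $R$ of vertices of $S$, let $\kappa(R)=\sum_{Y\in R}\deg_Y\kappa_1$. Let $N(R)$ and $\delta(R)$ count the points of type (a) and the points of $\delta$ whose legs start in $R$. The \emph{exits} of $R$ are the bounded arcs leaving $R$ and the legs of non-finite points that start in $R$. Summing the slope formula over $R$ and using Lemma \ref{family}, we get
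\begin{equation}\label{count}
N(R)=\kappa(R)-\delta(R)-\sum_{\text{exits}}(\text{slope of }\rho).
\end{equation}

On a stable reduction, the residues of $\sigma$ are the directing vectors, up to sign. At an ordinary vertex, $\sigma$ is a basis of the sections of $\omega_{\log}\simeq\cO(1)$, so it has no zero. Nor has it a zero at a rational non-flat four-valent vertex with two parallel, non-contracted edges. Indeed, a combination of its entries is then a section of $\cO(2)$ vanishing just at these two edges, where $\sigma$ has nonzero residues. So \emph{a curve having only such vertices has $\rho=0$ and is not the limit of a cuspidal curve}. In particular, exits carrying simple curves contribute nothing to \eqref{count}.

\smallskip
{\bf(2)} A connected subgraph $G\subset\Gamma_Y$ of genus $\gamma$ with $k$ outgoing edges gives a map $Y\to\Mb_{\gamma,k}$, possibly after passing to a cover of $Y$. If all vertices outside $G$ are ordinary, $\kappa_1|_Y$ is pulled back by this map. For a boundary divisor $D$ of $\Mb_{\gamma,k}$, let $\ell_D$ be the total length of the edges of type $D$ in $G$, and in the graphs into which $G$ expands on the adjacent arcs. Near $Y$, the product of the corresponding smoothing parameters is a section of a line bundle that restricts on $Y$ to the pull-back of $\cO(D)$. Hence
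\begin{equation}\label{length}
\partial\ell_D(Y)=\deg_YD .
\end{equation}
On $\Mb_{0,4}$, the class $\kappa_1$ is that of any boundary point. On $\Mb_{1,k}$ we have \cite[Theorem 2.2]{AC}
\begin{equation}\label{kappa}
\kappa_1=\frac k{12}\,\delta_{\rm irr}+\sum_{|A|\ge2}(|A|-1)\,\delta_{0,A}.
\end{equation}
Here $\delta_{0,A}$ is the divisor of curves with a rational part carrying the markings $A$, and $\delta_{\rm irr}$ is the polar divisor of the $j$-invariant.

\smallskip
{\bf(3)} Let $\Gamma_s$, $0<s<\eps$, be simple curves of degree $\Delta$ and genus $g$ through $\bx$, of one combinatorial type, that depend affinely on $s$ and degenerate at $s=0$. The \emph{total slope} of an affine function of $s$ is the sum of its slopes, in the direction of increasing $s$, over the arcs that carry $\Gamma_s$ for small $s$.

\begin{lemma}\label{slope}
(i) The moment of any moving edge has total slope $\pm M(\Gamma_s)$.

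(ii) Let an edge $e$ shrink to a point as $s\to0$. Suppose that at each of its endpoints another edge stays on a fixed line, and that the directing vectors $a_1,a_2$ of these edges are not parallel. Then the length of $e$ has total slope $|a_1\wedge a_2|\prod_{V\notin e}\mu(V)$.
\end{lemma}

\begin{proof}
A moving edge sweeps out an open set. Choose on it, for a small generic $s$, a point $x_0$ such that $\bx\cup\{x_0\}$ is generic, and lift it to a point $w_0$ with very general coefficients. The function $\beta\mapsto F_\beta(w_0)$ has simple zeros by generic smoothness. By Theorem \ref{nodal}, exactly $M(\Gamma_s)$ of them have the limit $\Gamma_s$. On $S$ we have
$$\val F_\beta(w_0)=\max_\omega\big(\val c_\omega(\beta)+\langle\omega,x_0\rangle\big).$$
The number of zeros over an interior point of an arc is the jump in the slope of this function. At a point carrying $\Gamma_s$, the jump is the absolute value of the slope of $\val c_\omega-\val c_{\omega'}$, where $[\omega,\omega']$ is dual to the edge through $x_0$. Up to sign, this difference is the moment of the edge. This proves (i).

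For (ii), put the origin at the limit point of $e$. Let $e$ have endpoints $\alpha_1a_1$ and $\alpha_2a_2$, directing vector $a$ and length $\ell$. Then $\ell a=\alpha_2a_2-\alpha_1a_1$. Hence its moment $\alpha_1a_1\wedge a$ has absolute value $\ell\,|a\wedge a_1|\,|a\wedge a_2|/|a_1\wedge a_2|$, and (i) applies.
\end{proof}

\subsection{Fragments of types A and B}

Fix one of the families of case (I), and let $R$ consist of the vertices $Y$ with $\Gamma_Y$ in this family. All exits carry simple curves, so $N(R)=\kappa(R)-\delta(R)$.

\emph{A ray.} Let $\ell$ be the length of the new edge, extended by zero to the simple splittings. By \eqref{length}, $\kappa(R)=\sum_{Y\in R}\partial\ell(Y)$. This is the sum of the slopes of $\ell$ on the legs, which is $\delta(R)$. Hence $N(R)=0$.

In the other two cases all lengths are bounded, so $\delta(R)=0$.

\emph{A point (type A).} Let $a_1,a_2$ be off the string. Take a simple splitting that separates $a_1$ from $a_2$. Its curves through $\bx$ form one family $\Gamma_s$, obtained by adding multiples of the string flow to the moments. By \eqref{length}, $\kappa(R)$ is the total slope of the length of the new edge. By Lemma \ref{slope}(ii), it equals
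\begin{equation}\label{four}
|a_1\wedge a_2|\prod_{V\ \text{ordinary}}\mu(V).
\end{equation}

\emph{A segment (type B).} We use the notation of Definition \ref{def}. Let $\ell$ and $\ell'$ be the lengths of the edges of weights $m$ and $m'$, so that $m\ell+m'\ell'$ is constant. The curves at the two endpoints of the segment are not limits of cuspidal curves, since their four-valent vertices have parallel edges. Let $\kappa$ and $\kappa'$ be the contributions to $\kappa(R)$ of the endpoints $\ell=0$ and $\ell'=0$. By \eqref{length}, these are the sums of the outgoing slopes of $\ell$ and of $\ell'$ there.

Over the interior of the segment the stable curves have no moduli. So $\deg_Y\kappa_1=0$ there, and $\partial\ell(Y)=0$ by \eqref{length}. It follows that $m\kappa=m'\kappa'$, and
$$N(R)=\kappa+\kappa'=(1+m'/m)\,\kappa' .$$
The curve with $\ell'=0$ is the fold. One of the two splittings that separate $a_1$ from $a_2$ is simple, so $\kappa'$ is given by \eqref{four}. Finally, $|a_1\wedge a_2|=\mu(V)m_0/m'$, where $V$ is the ordinary endpoint of the edge of weight $m'$. Thus $N(R)=\mt_c(\Gamma)$.

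\subsection{Fragments of genus one}

Fix a simple curve $T$ of degree $\Delta$ and genus $g-1$ through $\bx$, and put $M=M(T)$. We sort the vertices $Y$ with fold $T$ by the position of the core:
\begin{itemize}
\item $R_E$: the core lies over the interior of the edge $E$;
\item $R_V$: the core covers the vertex $V$ and no other vertex;
\item $R_E^*$: the core is a flat cycle covering all of $E$.
\end{itemize}
The two strands of a flat cycle over an edge $E$ of weight $m$ have weights $i$ and $m-i$. Put $c_i=i(m-i)/m^2$, so that
$$\sum_{i=1}^{m-1}c_i=\frac{m^2-1}{6m}.$$
For any core, let $\ell_0$ be the length of its cycle, or zero if it has none. For a flat cycle, let $\ell_1,\ell_2$ be the lengths of the undoubled parts of $E$. Then
\begin{equation}\label{constant}
\ell_1+\ell_2+c_i\ell_0=\text{the length of }E .
\end{equation}

A curve from $R_E^*$ has two four-valent vertices with parallel edges, so it has $\rho=0$, and $N(R_E^*)=0$. The resultant at each of these vertices is a section of $\cO(1)$ on $\Mb_{0,4}$. Its one zero is the splitting that creates a flat vertex. Therefore
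\begin{equation}\label{rho}
\rho=\ell_1+\ell_2\quad\text{on the non-simple arcs leaving }R_E^* .
\end{equation}

Let $R=R_E$ and $k=2$, or $R=R_V$ and $k=3$. A non-simple arc starting in $R$ has fold $T$, because its image is constant and the families of case (I) are closed. By the symmetry in Lemma \ref{involution}, no arc joins a set $R_E$ to a set $R_V$. So an exit either carries simple curves, or carries a flat cycle and leads to some $R_E^*$. The first kind occurs only if the core is a vertex of type E: a flat vertex or a contracted edge cannot expand into ordinary vertices.

Along the leg of a finite point, only contracted edges can grow. By Lemma \ref{family}, no fiber has an unmarked tail of genus one. So the separating edges of the core have constant length on these legs, and they are absent on the exits. Also, $\delta(R)$ counts points of type (b): these are the curves of genus $g-1$ through $\bw$ with limit $T$, together with a node whose two branches lie over the interior of $E$, respectively over $V$.

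Put $\Lambda=\sum_{Y\in R}\partial\ell_0(Y)$. Then \eqref{length} and \eqref{kappa}, applied to the core, give $\kappa(R)=k\Lambda/12$. Let $\Lambda_{E,i}$ be the sum of the slopes of $\ell_0$ on the exits carrying a flat cycle over $E$ with weights $\{i,m-i\}$. \emph{Here and below, such a sum is shared equally between the indices $i$ and $m-i$ when they differ.} By \eqref{count}, \eqref{constant} and \eqref{rho},
\begin{equation}\label{elliptic}
N(R)=\frac k{12}\,\Lambda-\delta(R)+\sum_{E,\,i}c_i\,\Lambda_{E,i}.
\end{equation}
It remains to compute the slopes of $\ell_0$.

\subsubsection{Type C}

Let $R=R_E$. Suppose that the core is not a flat cycle. Then its point of $\Mb_{1,2}$ is given by an irreducible pointed curve of arithmetic genus one and a smooth point $P$ on it. We have $mP=0$. Indeed, either the core has a separating edge and $P=0$, or a monomial of slope $m$ along $E$ reduces to a function with divisor $m(P)-m(0)$. The order $d$ of $P$ is locally constant on this part of $S$, since torsion sections keep their order in characteristic zero.

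Consider a vertex $Y$ whose core contains a vertex of genus one. It maps to the modular curve $X_1(d)$, and the outgoing slopes of $\ell_0$ are the orders of the poles of $j$. The polar divisor of $j$ on $X_1(d)$ is proportional to the sum of the limits of the points of order $d$ on the Tate curve $\mathbb G_m/q^\Z$. As $X_1(d)$ is irreducible, pulling back to $Y$ preserves these proportions. Summing over all such $Y$, we find a number $e_d$ such that each point $\zeta q^{i/m}$ of order $d$, where $\zeta^m=1$ and $0\le i<m$, contributes $e_d$ to the outgoing slopes of $\ell_0$. For $i=0$ the contribution goes to arcs carrying a contracted loop, with $P$ of order $d$. For $i>0$ it goes to arcs carrying a flat cycle with weights $\{i,m-i\}$.

At the other vertices of $R_E$ we have $j\equiv\infty$, hence $\partial\ell_0(Y)=0$ by \eqref{length}. The kind of cycle does not change at such a vertex, because the two strands of a flat cycle have proportional lengths. So the slope contributed to each kind of cycle is conserved until it reaches a leg or an exit.

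For contracted loops it reaches the legs of type (b). A node with ratio $\zeta$ in Lemma \ref{involution}(iii) gives $P=\zeta^{\pm1}\in\mathbb G_m$. Let $\phi$ be Euler's function. By that lemma and Theorem \ref{nodal}, there are $M\phi(d)$ legs of order $d$ for each divisor $d>1$ of $m$, and none of order $1$. There are $\phi(d)$ points of order $d$ with $i=0$. Hence $e_1=0$, and $e_d=M$ for $d>1$. Therefore
\begin{equation}\label{edge}
\delta(R_E)=M(m-1),\qquad\Lambda_{E,i}=Mm,\qquad\Lambda=M(m^2-1),
\end{equation}
and \eqref{elliptic} gives
$$N(R_E)=M\Big(\frac{m^2-1}6-(m-1)+\frac{m^2-1}6\Big)=M\,\frac{(m-1)(m-2)}3 .$$

All these cuspidal curves have limits of type C. For if the core were a flat cycle, the cusp would specialize to a zero of $\sigma$, and so would retract to one of the two flat vertices. But the involution of Lemma \ref{involution} fixes the cusp and exchanges these vertices.

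\subsubsection{Types D and E}

Let $R=R_V$, $\mu=\mu(V)$ and $I=I(V)$. The curves $\Gamma_c$ over $R$ are of type D or E. By Theorem \ref{nodal}, $\delta(R)=MI$.

\emph{Simple exits.} A simple curve of genus one with three ends consists of a triangle and an end at each corner. It is dual to the subdivision of the triangle dual to $V$ by the segments joining an interior lattice point to the corners. So there are $I$ families $\Gamma_s$. By Lemma \ref{classification}, only the three new edges change their moments. If the new vertices have multiplicities $\mu_1,\mu_2,\mu_3$, then by Lemma \ref{slope}(ii) the lengths of the new edges have total slopes $M\mu_1,M\mu_2,M\mu_3$. As $\mu_1+\mu_2+\mu_3=\mu$, the simple exits contribute $MI\mu$ to $\Lambda$.

\emph{Flat cycles.} Let $E$ be an edge of weight $m\ge2$ joining $V$ to $V'$. Take it to be horizontal, and put $\mu'=\mu(V')$. Let $\ell_2$ be the length of its undoubled part adjacent to $V'$. On a simple arc leaving $R_E^*$, the two strands move apart to a vertical distance $\tau$, and each of $V,V'$ splits into two vertices joined by a short edge. The combinatorial type is determined by the weight $i$ of the upper strand. The new vertices have multiplicities $\mu i/m$, $\mu(m-i)/m$, $\mu'i/m$ and $\mu'(m-i)/m$. Hence $M(\Gamma_s)=M\mu\mu'c_i^2$.

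If $E$ is not marked, there is one family of this type, and the moments of the strands change by opposite amounts. If $E$ is marked, there are two families, and in each of them one strand is fixed. In both cases Lemma \ref{slope}(i) shows that the slopes of $\tau$ add up to
$$M\mu\mu'c_i^2\Big(\frac1i+\frac1{m-i}\Big)=\frac{M\mu\mu'c_i}{m}.$$
The short edge at $V'$ has length $m\tau/\mu'$, so the slopes of its length add up to $M\mu c_i$.

Two of the three splittings of $V'$ create this short edge, and the third creates the edge of length $\ell_2$. By \eqref{length} on $\Mb_{0,4}$, the slopes of $\ell_2$ on the arcs leaving $R_E^*$ therefore add up to $\frac12M\mu c_i$ for each $i$. On the arcs leading to $R_E$ we have $\ell_1=\ell_2$, so by \eqref{constant} and \eqref{edge} they account for $\frac12Mmc_i$. The other arcs with $\ell_2>0$ have $\ell_1=0$ and lead to $R_V$. By \eqref{constant}, for $R_V$ we get
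$$\Lambda_{E,i}=\tfrac12M(\mu-m).$$

Adding the contributions of the legs and of both kinds of exits, and using Pick's formula, we obtain
$$\frac\Lambda M=I+I\mu+\frac12\sum_{E\ni V}(m_E-1)(\mu-m_E)=\frac12\Big(\mu^2+2-\sum_{E\ni V}m_E^2\Big).$$
Now \eqref{elliptic} with $k=3$ gives $N(R_V)=\mu_cM/\mu$, with $\mu_c$ as in \eqref{weightE}.

By Lemma \ref{classification}, every vertex $Y$ with non-simple $\Gamma_Y$ lies in one of the sets we have considered. This completes the proof of Theorem \ref{corr}.\qed

\begin{remark}
We compare the weights with those of \cite{GS}; this is not used in the proof. The weights of types A and B are theirs, with the edges off the string in the role of the incoming edges.

For type C, their weight is $\theta(m)/m$. Here $\theta(m)$ counts the monic polynomials of degree $m$, with zero sum of roots, for which the preimage of $[-1,1]$ is a tree with three leaves and all critical values are $\pm1$. Counting bicolored plane trees gives $\theta(m)=\frac{2m}{3}\binom{m-1}{2}$, which confirms our weight independently. The mixed area formula in \cite[Definition 2.7]{GS} agrees with this for $m\le5$. For $m=6$ it gives $36$ instead of $40$; the difference is the contribution of the trees with threefold symmetry.

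For $(\mu;m_1,m_2,m_3)=(4;1,1,2)$ and $(6;1,2,3)$, formula \eqref{weightE} gives $3$ and $19$. These are the sums of the weights of types D and E in the appendix of \cite{GS}. For $(4;2,2,2)$, where a limit curve can be a double line, it gives $6$, whereas those weights add up to $0$.
\end{remark}

\section{The case of $h$-transverse polygons}\label{s3}

We prove Theorem \ref{main}(ii) by the usual argument for floor decompositions; compare \cite{BM} and \cite[Section 3]{GS}. The polygon $\Delta$ is $h$-transverse when the directing vectors of all ends satisfy $|a_y|\le1$, where $a_y$ is the vertical coordinate.

Put $\lambda(a)=\eps a_x+a_y$. Take $\eps>0$ so small that, for each of the finitely many possible directing vectors $a\ne0$, we have $\lambda(a)\ne0$ and $\lambda(a)a_y\ge0$. Choose the points $(M_i,-\eps M_i)$, which lie on the line $\lambda=0$. No nonzero affine function on $(\R^2)^n$ vanishes identically in $\eps$ and the $M_i$, so this configuration $\bx$ can be taken generic.

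Let $T$ be a simple curve of degree $\Delta$ and genus $g-1$ through $\bx$. Its flows form a space of dimension $n$, and no nonzero flow vanishes on the $n$ marked edges. Hence every component of $T\setminus h^{-1}(\bx)$ is a tree with exactly one end. Orient each tree toward its end.

Every oriented edge moves away from the line $\lambda=0$. This is clear for the edges that start at $\bx$. It follows for the others by induction, since the outgoing vector at a vertex is the sum of the two incoming ones. Consequently the numbers $|a_y|$ add up along each tree, and so none of them exceeds $1$.

Thus every vertex $V$ has one horizontal edge, of some weight $m$, and two edges with $|a_y|=1$, which have weight one. Then $\mu(V)=m$ and $I(V)=0$, and the weight \eqref{weightE} vanishes. Only the types A, B and C remain, and their weights are given in Definition \ref{def}.\qed

\end{document}
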